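\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}

\title{BPS Solitons, Their Cores, and the BPS Spectrum\\ of ${\cal N}{=}2$ SU(2) Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which charges are carried by finite-energy BPS solitons of the Seiberg--Witten effective action, in every nonsingular vacuum and with no assumption of symmetry. We construct exact bound states of monopole and dyon cores, including a $W$ boson in every vacuum outside the curve of marginal stability. For a generic phase of the central charge, the cores of a bound state cannot be closed shells; ours are ribbons or discs. Every soliton obeys the central charge formula, and the primitive charges realized throughout a chamber are exactly those of the known BPS spectrum.
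\end{abstract}

\section{Introduction}

The Seiberg--Witten solution of ${\cal N}{=}2$ SU(2) Yang--Mills theory \cite{SW} gives the mass of a BPS state of charge $\gamma=(n_m,n_e)$ as
\begin{equation}\label{mass}
M=\sqrt2\,|Z|,\qquad Z=n_e\,a_\infty+n_m\,a_{D\infty}.
\end{equation}
Which charges occur depends on the vacuum. Inside the curve of marginal stability there are only the monopole and the dyon that become massless at the two singular vacua. Outside it there are the $W$ bosons $\pm(0,1)$ and the dyons $\pm(1,k)$, $k\in\Z$ \cite{FB}. One would like to know which of these states are solitons of the abelian effective action itself.

Popescu and Shapere \cite{PS}, following \cite{CRV}, studied the spherically symmetric case. They argued from the dual Lagrangian that charge can reside only where it is massless. This puts the charge on a spherical shell and removes the core contribution to $Z$. The existence of the shell in every vacuum was supported by a numerical analysis. The same structure appears in Denef's empty holes \cite{D1}. The extension to pronged solutions, and to the spectrum, was proposed in \cite{PS} as a further problem.

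The remaining states should be composites of mutually nonlocal charges. They have been described by string webs \cite{BF1,MNS,BF2} and by split attractor flows \cite{D1,D2,ABBB,Wang}. These are graphs in moduli space, and it is a separate question whether there are fields on $\R^3$ behind them. Denef, Greene and Raugas \cite[\S2.2.2]{DGR} pointed out that no solitonic construction was available when the constituents are empty holes. They suggested that one might be found with the charge spread over conducting surfaces, possibly subject to new existence conditions. Argyres and Narayan \cite{AN} used approximate core conditions, valid near the curve of marginal stability, and left open the origin of the ``s-rule'' that excludes higher magnetic charge. The regime near the curve was also studied in \cite{RSVV,LY}. The general solution away from the sources is given in \cite{VdB}, where sources are treated only as points. We know of no exact solution with mutually nonlocal massless cores.

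In this paper we impose the core conditions of \cite{PS} exactly and solve the resulting existence problem. Solitons are defined in Section 2.

\begin{theorem}
Consider a nonsingular vacuum and a charge $\gamma\neq0$.
\begin{enumerate}
\item[(i)] Every BPS soliton satisfies (\ref{mass}), whatever the shape of its cores.
\item[(ii)] On or inside the curve of marginal stability, a soliton of charge $\gamma$ exists if and only if $\gamma$ is a multiple of the monopole or of the dyon.
\item[(iii)] Outside the curve, a soliton exists whenever $n_m=0$. For $n_m>0$, put $\xi=n_e/n_m$ and $k=\lfloor\xi\rfloor$. A soliton exists unless
\begin{equation}\label{window}
\xi\notin\Z\qquad\hbox{and}\qquad \frac{k\pi}2<\arg Z<\frac{(k+3)\pi}2 ,
\end{equation}
in which case there is none.
\item[(iv)] Suppose the phase of $Z$ is not a multiple of $\pi/2$. If a core contains a closed shell, then the soliton has only one type of core and is a magnetic bag.
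\end{enumerate}
\end{theorem}

In (iii), $a$, $a_D$ and $\arg a$ are continued from the principal branch along a path outside the curve. We set $\arg Z=\arg a+\arg(\xi+a_D/a)$, with the last term in $(0,\pi)$. The case $n_m<0$ follows by charge conjugation.

Section 2 sets up the problem, and Section 3 proves (i). In Section 4 we put global coordinates on the moduli space and apply the maximum principle. This gives necessary conditions for existence and proves (iv). In Section 5 we show that the conditions are sufficient, by constructing two conductors each of which lies on an equipotential of the other. Section 6 proves (ii) and (iii) and extracts the spectrum. The longer arguments are in the appendices.

Several ingredients have appeared before. Single-charge cores of arbitrary shape are the analogues of the deformed enhan\c{c}ons of \cite{AM} and the magnetic bags of \cite{Bol}. Affine coordinates of the kind we use are familiar from scattering diagrams \cite{Bri,BDLP}. The idea of discarding composites that do not survive transport around the singularities is discussed in \cite{BF2} and \cite[\S6.7]{DGR}. All our results concern the classical two-derivative action. We make no claim about higher-derivative corrections or about the multiplicities of quantum states.

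\section{Periods, BPS Equations, and Core Conditions}

We use the conventions of \cite{PS}, with the singular vacua at $u=\pm1$. Let $H_\pm$ be the closed upper and lower half-planes, with boundary values taken from the interior. Define
\begin{equation}\label{periods}
\Pi_1=i f\!\left(\frac{1-u}2\right),\qquad \Pi_2=f\!\left(\frac{1+u}2\right),\qquad f(z)=z\,F(\tfrac12,\tfrac12;2;z).
\end{equation}
These are holomorphic on the plane slit along the real half-lines $|u|\ge1$. The principal branches of $a$ and $a_D$ satisfy
\begin{equation}\label{principal}
\Pi_1=-a_D,\qquad \Pi_2=a\pm a_D\quad\hbox{on }H_\pm
\end{equation}
(Appendix A). We identify a charge with its period $n_ea+n_ma_D$. The monopole is then $\pm\Pi_1$, which vanishes at $u=1$, and the dyon is $\pm\Pi_2$, which vanishes at $u=-1$. The function
\begin{equation}
\kappa=\im(a_D\bar a)=-\im(\Pi_1\bar\Pi_2)
\end{equation}
is single-valued. It vanishes on the curve of marginal stability, and is positive outside the curve and negative inside \cite{FB}.

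For a static configuration $u({\bf x})$ the BPS equation is \cite{PS}
\begin{equation}\label{bps}
{\bf E}-i{\bf B}=\frac{i\sqrt2}{g}\,\eta\,\nabla a,\qquad \eta=-ie^{-i\theta},
\end{equation}
where $\theta$ is a constant. It determines the gauge field from $u$. The source-free Maxwell equations then say that
\[
X=\im(e^{-i\theta}a),\qquad X_D=\im(e^{-i\theta}a_D)
\]
are harmonic, and the scalar equation of motion follows. The spatial stress tensor vanishes by (\ref{bps}), so the fields exert no force on the sources.

The dual Lagrangian of \cite{PS} supplies two conditions at a monopole core. Charge is supported only where $a_D=0$, and it is purely magnetic, so that $X_D$ stays harmonic. We take these conditions as our definition.

A \emph{BPS soliton} of phase $\theta$ is a nonconstant continuous map $u:\R^3\to\C$ that tends to some $u_\infty\ne\pm1$ at infinity and has the following properties. Here $K_1=u^{-1}(1)$ and $K_2=u^{-1}(-1)$ are its \emph{cores}.
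\begin{enumerate}
\item[(S1)] Away from the cores, the local branches of $X$ and $X_D$ are harmonic.
\item[(S2)] For $i=1,2$, the function $\im(e^{-i\theta}\Pi_i)$ is harmonic in a neighborhood of $K_i$.
\item[(S3)] The field energy, integrated over the complement of the cores, is finite:
\[
M=\frac1{2\pi}\int{\cal E}\,d^3x<\infty,\qquad {\cal E}=\im\tau\,|\nabla a|^2=\im(\nabla a_D\cdot\nabla\bar a).
\]
\end{enumerate}
The cores may be arbitrary compact sets and may carry charge of either sign. They may even be rings around which the periods have monodromy. Since $\im\tau>0$, the pair $(X,X_D)$ is a local coordinate system for $u\neq\pm1$, so $u$ is smooth off the cores. The total charge is read from
\begin{equation}\label{charges}
X=X_\infty+\frac{n_m}{\sqrt2\,r}+O(r^{-2}),\qquad X_D=X_{D\infty}-\frac{n_e}{\sqrt2\,r}+O(r^{-2}).
\end{equation}
We allow real charges, and impose integrality when we come to the spectrum.

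Three symmetries will be used. A dilation of space multiplies the charge by any positive number. The shift $\theta\to\theta+\pi$ reverses the charge. Finally, $\Pi_1(-u)=i\Pi_2(u)$ and $\Pi_2(-u)=-i\Pi_1(u)$, so $u\to-u$ exchanges the two types of core and shifts $\theta$ by $\pi/2$. It is therefore enough to study $0\le\theta<\pi/2$.

\section{Central Charge}

We now show that the cores never contribute to the central charge. Consider the vector field
\[
{\bf J}=a\,\nabla X_D-a_D\,\nabla X .
\]
It is $SL(2,\Z)$ invariant, and hence single-valued off the cores. By (S1), $\nabla\cdot{\bf J}=e^{i\theta}{\cal E}$. By (\ref{charges}), its flux at infinity is $4\pi Z/\sqrt2$.

Near $u=1$, write $L=\log(1/|a_D|)$. The logarithmic singularity of $a$ gives
\[
\Big|{\bf J}-\frac4\pi\nabla X_D\Big|\le C\,|a_D|\,L\,|\nabla a_D|,\qquad L\,|\nabla a_D|^2\le C\,{\cal E},
\]
where $C$ denotes a constant. Let $\chi_\epsilon$ be a smooth cutoff function of $|a_D|/\epsilon$, defined near $K_1$. It equals 1 for $|a_D|\le\epsilon$ and 0 for $|a_D|\geq2\epsilon$. As a function on $\R^3$ it is smooth and compactly supported.

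By (S2), $\int\nabla X_D\cdot\nabla\chi_\epsilon=0$. Since $|\nabla\chi_\epsilon|\le C|\nabla a_D|/\epsilon$, it follows that
\[
\Big|\int{\bf J}\cdot\nabla\chi_\epsilon\Big|\le C\int_{\epsilon\le|a_D|\le2\epsilon}{\cal E}.
\]
The right side tends to zero with $\epsilon$, by (S3). The same holds for a cutoff $\chi'_\epsilon$ around $K_2$. Integrating $(1-\chi_\epsilon-\chi'_\epsilon)\nabla\cdot{\bf J}$ by parts and letting $\epsilon\to0$, we obtain
\begin{equation}\label{central}
M=\sqrt2\,e^{-i\theta}\,(n_ea_\infty+n_ma_{D\infty}).
\end{equation}
Since $M>0$, the central charge is nonzero and has phase $\theta$. This proves (i).

\section{Global Coordinates and the Maximum Principle}

Fix $0\le\theta<\pi/2$, and put
\[
s=\frac4\pi\sin\theta,\qquad c=\frac4\pi\cos\theta,\qquad p_1=\im(e^{-i\theta}\Pi_1),\qquad p_2=-\im(e^{-i\theta}\Pi_2).
\]
We move each branch cut onto a curve along which one of the $p_i$ vanishes. On $H_+$ let $Z_i=\Pi_i$. On the open lower half-plane let $Z_i=\Pi_i$ too, except that
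\begin{equation}\label{recut}
Z_2=\Pi_2-2\Pi_1\ \hbox{ where } p_1<0,\qquad Z_1=\Pi_1-2\Pi_2\ \hbox{ where } p_2<0 .
\end{equation}
These two regions are disjoint. Define real functions $x_i$ and $y_i$ by
\[
e^{-i\theta}Z_1=x_1+iy_1,\qquad e^{-i\theta}Z_2=x_2-iy_2 ,
\]
and introduce the rays
\[
L_1=\{y_1=0,\ y_2\ge s\},\qquad L_2=\{y_2=0,\ y_1\ge c\}.
\]
Appendix B establishes the following facts.
\begin{enumerate}
\item[(C1)] $Y=(y_1,y_2)$ is a homeomorphism from the $u$-plane onto $\R^2$, with $Y(1)=(0,s)$ and $Y(-1)=(c,0)$.
\item[(C2)] $Z_1$ is holomorphic where $Y\notin L_2$, and equals $\Pi_1$ near $u=1$. Likewise $Z_2$ is holomorphic where $Y\notin L_1$, and equals $\Pi_2$ near $u=-1$. Across the cuts, $Z_2$ jumps by a multiple of $Z_1$ on $L_1$, and $Z_1$ by a multiple of $Z_2$ on $L_2$.
\item[(C3)] If $p_i=0$, then $Z_i=\Pi_i$ and $y_i=0$.
\end{enumerate}
In this basis $\kappa=-(x_1y_2+x_2y_1)$. A soliton with $Z=n_1Z_1+n_2Z_2$ behaves at large $r$ as
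\[
y_1\simeq y_1^\infty+\frac{n_2}{\sqrt2\,r},\qquad y_2\simeq y_2^\infty+\frac{n_1}{\sqrt2\,r}.
\]

\bigskip
We first derive necessary conditions. For any soliton, (S1), (S2) and (C2) show that $y_1$ is harmonic where $Y\notin L_2$, and $y_2$ is harmonic where $Y\notin L_1$. In particular $y_1$ is harmonic where $y_1<c$, and $y_2$ where $y_2<s$. Therefore
\begin{equation}\label{super}
\min(y_1,c)\ \hbox{ and }\ \min(y_2,s)\ \hbox{ are superharmonic on }\R^3 .
\end{equation}

Suppose $y_1^\infty\ge0$. By the strong minimum principle, either $y_1\equiv0$ or $y_1>0$ everywhere. In the second case $Y$ never meets $L_1$, so $y_2$ is bounded and harmonic on $\R^3$, and hence constant. If this constant were nonzero, $Y$ would also miss $L_2$, and $y_1$ would be constant too. So $y_2\equiv0$. When $s>0$ the same argument applies with the indices exchanged.

Call a soliton a \emph{bag} if $y_1\equiv0$ or $y_2\equiv0$. We have shown that every soliton is a bag or has $Y(u_\infty)\in Q_\theta$, where
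\begin{equation}\label{Q}
Q_\theta=\{y_1<0,\ y_2<0\}\quad(\theta>0),\qquad Q_0=\{y_1<0\}.
\end{equation}

Next let $\theta>0$, and suppose $K_1$ contains a closed shell, meaning the boundary of a nonempty bounded open set $O$. By (\ref{super}), $y_2\ge s>0$ in $O$. Then $y_1$ is harmonic in $O$ and vanishes on its boundary, so it vanishes in $O$. By analyticity it vanishes on a whole component of the open set $\{Y\notin L_2\}$. A boundary point of that component would have $y_1\ge c>0$, which contradicts continuity. The component is therefore $\R^3$, and $y_1\equiv0$. The argument for $K_2$ is the same. This proves (iv).

\bigskip
To construct solitons we use the following criterion. Let $y:\R^3\to\R^2$ be continuous and nonconstant, with square-integrable gradient and a limit at infinity other than $(0,s)$ and $(c,0)$. Suppose that:
\begin{itemize}
\item $y_1$ is harmonic where $y\ne(c,0)$, and $y_2$ is harmonic where $y\neq(0,s)$;
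\item either $y$ meets $L_1$ and $L_2$ only at their endpoints, or one of the $y_i$ vanishes identically.
\end{itemize}
Then $u=Y^{-1}(y)$ is a soliton.

Indeed, (S1) and (S2) follow from (C2). Away from the cores ${\cal E}\le C|\nabla y|^2$. Near $K_1$, with $\tau_1=dZ_2/dZ_1$,
\[
{\cal E}=\frac{|\nabla y_2+\re\tau_1\,\nabla y_1|^2}{\im\tau_1}+\im\tau_1\,|\nabla y_1|^2
\le C\Big(|\nabla y_2|^2+|\nabla y_1|^2\log\frac1{|y_1|}\Big).
\]
Here we used that $\re\tau_1$ is bounded, that $\im\tau_1$ is comparable to $\log(1/|Z_1|)$, and that $|Z_1|\ge|y_1|$. The last term is absent where $y_1$ vanishes identically. Elsewhere it is integrable, because $y_1$ is real analytic near $K_1$. The same estimate holds near $K_2$, which gives (S3).

Bags are now easily described. If $y_1\equiv0$, then $y_2$ is harmonic off $K_1$ and equals $s$ on it. Thus
\begin{equation}\label{bag}
y_2=y_2^\infty+(s-y_2^\infty)\,U,\qquad n_2=0,\qquad {\rm cap}\,K_1=\frac{n_1}{\sqrt2\,(s-y_2^\infty)},
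\end{equation}
where $U$ is the capacitary potential of $K_1$. Conversely, when $y_1^\infty=0$, any compact set with a continuous, nonzero capacitary potential gives a soliton. The case $y_2\equiv0$ is similar.

A ball gives the shell of \cite{PS}, with radius $r_0={\rm cap}\,K_1$. Choosing $\theta$ to be the phase of $\pm\Pi_i(u_\infty)$, and using (C3) and the symmetries, we see that the monopole and dyon shells exist in every nonsingular vacuum.

\bigskip
Finally we locate $Q_\theta$ in the $u$-plane. Along any line that avoids the cuts,
\[
-(\dot x_1\dot y_2+\dot x_2\dot y_1)=\im\tau\,|\dot a|^2>0 .
\]
Moving along the axes from $(0,s)$ and from $(c,0)$, we find that $x_1\ge0$ and $x_2>0$ at the origin, with $x_1=0$ there when $\theta=0$. Now take a ray $Y=-t\,(n_2,n_1)$, $t>0$, that lies in $Q_\theta$ or is a negative half-axis. On it $n_1x_1+n_2x_2$ starts out nonnegative and increases strictly. Hence
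\begin{equation}\label{kappa}
\kappa=t\,(n_1x_1+n_2x_2)=t\,|n_1Z_1+n_2Z_2|>0 .
\end{equation}
So $Q_\theta$ and the negative half-axes lie outside the curve of marginal stability.

\section{Bound States of Monopoles and Dyons}

We now construct a soliton for every $Y(u_\infty)\in Q_\theta$. Since $e^{-i\theta}Z$ must be real and positive, the charge is fixed up to a positive factor. By (\ref{kappa}),
\begin{equation}\label{m}
Y(u_\infty)=-\frac m{\sqrt2}\,(n_2,n_1),\qquad m=\frac{\sqrt2\,\kappa(u_\infty)}{|Z|}>0 .
\end{equation}
We look for a solution of the form
\begin{equation}\label{ansatz}
y_1=\frac{n_2}{\sqrt2}\,(v_2-m),\qquad y_2=\frac{n_1}{\sqrt2}\,(v_1-m),
\end{equation}
where $v_i$ is the Newtonian potential of a unit charge spread over $K_i$.

Suppose first that $\theta>0$, so that $n_1,n_2>0$. Put $\sigma_1=\sqrt2\,s/n_1$ and $\sigma_2=\sqrt2\,c/n_2$. By (\ref{bag}), $1/\sigma_i$ is the radius that the $i$th constituent would have by itself in the marginal vacuum $Y=0$. The core conditions become
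\begin{equation}\label{conductors}
\begin{array}{lll}
v_1=m+\sigma_1,\quad& v_2=m\quad&\hbox{on }K_1,\\
v_2=m+\sigma_2,& v_1=m&\hbox{on }K_2 .
\end{array}
\end{equation}
Each core must thus be a conductor lying on an equipotential of the other. For given sets these conditions are overdetermined, so the shapes are among the unknowns.

\begin{theorem}
Let $m,\sigma_1,\sigma_2>0$, and let $\sigma=\min(\sigma_1,\sigma_2)$.
\begin{enumerate}
\item[(a)] For every $R\ge5/\sigma$, the equations (\ref{conductors}) are solved by the equilibrium potentials of two disjoint ribbons of revolution. Their central circles are coaxial and have radius $R$.
\item[(b)] If $m\le\sigma/50$, they are also solved by two disjoint curved discs.
\end{enumerate}
In both cases $v_i$ is continuous, has square-integrable gradient, and satisfies $v_i<m+\sigma_i$ off $K_i$.
\end{theorem}

The proof is in Appendix C. It rests on two observations. The potential of a circle is automatically constant on any coaxial circle. The self-energy of a ribbon can be adjusted, through its width, with little effect on the mutual energy.

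By Theorem 2, the map (\ref{ansatz}) has $y_2<s$ off $K_1$ and $y_1<c$ off $K_2$. It therefore meets the cuts only at their endpoints, and the criterion of Section 4 shows that it is a soliton. Each core is connected and carries the whole charge $n_i$. So for integer $n_1$ and $n_2$, the flux through every closed surface that avoids the cores is correctly quantized.

When $\theta=0$ we have $n_2>0$, while $n_1$ may have either sign. In this case take
\begin{equation}\label{nested}
v_1=\min(1/r,\;m),\qquad v_2=\min(1/r,\;m+\sigma_2).
\end{equation}
The criterion applies again. The solution is a dyon shell inside a monopole shell, and between them $u$ runs along the real interval from $-1$ to $1$. This shows that the restriction on the phase in (iv) is needed.

For $\theta>0$, the split flow of charge $(n_1,n_2)$ is the ray from $Y(u_\infty)$ to the origin, together with the segments from the origin to $(0,s)$ and $(c,0)$. Every such flow is now realized by a soliton. In this theory, then, the conducting cores anticipated in \cite{DGR} exist and impose no further condition.

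As the vacuum approaches a nonsingular point of the curve, $m\to0$. The estimates of Appendix C show that, for discs or for ribbons of fixed $R$, the separation of the cores is
\begin{equation}\label{distance}
h=\frac{|Z|}{\sqrt2\,\im(a_D\bar a)}+O(1).
\end{equation}
The leading term is the field theory form of Denef's equilibrium distance \cite{D1,D2}. In the same limit the discs become flat and face each other, with radii tending to $\pi/2\sigma_i$. In these solutions each spherical shell has been replaced by a disc whose radius is larger by a factor $\pi/2$.

\section{The BPS Spectrum}

Sections 4 and 5 combine into one statement. Let $Z$ have phase $\theta\in[0,\pi/2)$ in the vacuum $u$. Then
\begin{equation}\label{iff}
\hbox{a soliton exists}\iff Y(u)\in Q_\theta,\ \hbox{ or $\gamma$ is a multiple of $Z_1$ or $Z_2$.}
\end{equation}

Suppose $\kappa\le0$. By (\ref{kappa}), $Y(u)$ lies neither in $Q_\theta$ nor on a negative half-axis. Any soliton is therefore a bag, with both $y_i^\infty\geq0$. The replacements (\ref{recut}) do not apply at such a vacuum, so the charge is a multiple of $\Pi_1$ or $\Pi_2$. We have seen that these bags always exist. This proves (ii).

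\bigskip
Now suppose $\kappa>0$. Outside the curve the symmetry $u\to-u$ lifts to
\[
a\to ia,\qquad a_D\to i(a_D-a),\qquad \xi\to\xi+1,\qquad \arg Z\to\arg Z+\frac\pi2 .
\]
This preserves both the existence of a soliton and the condition (\ref{window}). Its square changes the branch without moving $u$. We may thus assume that $\pm Z$ has phase $\theta\in[0,\pi/2)$, and choose the branch as we please.

Let $D$ be the part of the open lower half-plane where $p_1,p_2\ge0$. By (\ref{principal}) and (\ref{recut}), there are branches for which
\[
\begin{array}{lll}
(Z_1,Z_2)=(-a_D,\;a-a_D),\quad&-\pi/2<\arg a<0\quad&\hbox{in }D,\\
(Z_1,Z_2)=(-a_D,\;a+a_D),&-\pi/2<\arg a<\pi&\hbox{elsewhere.}
\end{array}
\]
The second is the continuation from $H_+$ across the half-lines $|u|>1$.

If $y_1,y_2>0$, then $u$ must lie in $D$. To see this, note that the regions in (\ref{recut}) have a negative $y_i$. On $H_+$ we have $\re\Pi_1\ge0$ and $\im\Pi_2\ge0$, so positive $y_i$ would force $x_1\ge0$ and $x_2>0$, and hence $\kappa<0$.

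Since $\kappa>0$, we have $Y(u)\ne0$. If $Y(u)$ is on an axis, then $\gamma$ is a multiple of $Z_1$ or $Z_2$. In that case $\xi$ is an integer and a soliton exists, in agreement with (iii).

Otherwise $X=-(y_1+y_2)$ in the first quadrant, $X=y_1-y_2$ in the other three, and $X_D=-y_1$ throughout. A charge with $n_m=0$ has $X=0$. This forces $y_1=y_2<0$, so a soliton exists.

For $n_m>0$, the condition $\im(e^{-i\theta}Z)=0$ gives $\xi=y_1/X$. Also $|\arg a-\theta|<\pi$ and $0<\arg Z-\arg a<\pi$. Hence $\arg Z=\theta$ if $X<0$, and $\arg Z=\theta+\pi$ if $X>0$. Using (\ref{iff}) for the last column, we obtain
\[
\begin{array}{c|c|c|c}
Y(u)&\xi&\arg Z&\hbox{soliton}\\ \hline
y_1<y_2<0&\xi>1&\theta&\hbox{yes}\\
y_2<y_1<0&\xi<0&\theta+\pi&\hbox{yes}\\
y_1<0<y_2&0<\xi<1&\theta&\hbox{if and only if }\theta=0\\
y_2<0<y_1&0<\xi<1&\theta+\pi&\hbox{no}\\
y_1,\,y_2>0&-1<\xi<0&\theta&\hbox{no}
\end{array}
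\]
In every row, the soliton is absent exactly when (\ref{window}) holds. This proves (iii) and completes the proof of Theorem 1.

\bigskip
We can now read off the spectrum. As the vacuum moves repeatedly around a large circle, in either direction, $\arg Z$ takes every real value. A charge with $\xi\notin\Z$ therefore enters the window (\ref{window}) and has no soliton there. The primitive integer charges that have a soliton at every point of every path outside the curve are thus exactly
\begin{equation}\label{spectrum}
\pm(0,1)\qquad\hbox{and}\qquad\pm(1,k),\quad k\in\Z .
\end{equation}
A stable BPS particle can leave the spectrum only at marginal stability. Selecting charges by this physical requirement gives (\ref{spectrum}) outside the curve, and by (ii) the monopole and dyon inside it. This is the spectrum of \cite{FB}, and each of its members is now represented by an exact solution.

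The result also clarifies the s-rule question of \cite{AN}. Near the curve there are exact solitons with any positive $n_1$ and $n_2$, so the BPS equations in a single vacuum do not imply the rule. But the magnetic charge of such a soliton is $n_2-n_1$. For coprime $n_i$, the charge is therefore realized throughout the weak-coupling region if and only if $|n_1-n_2|\le1$.

The classical theory has limits that should be kept in mind. By scale invariance it cannot distinguish a charge from its multiples. The core shapes are not unique, as the free parameter $R$ shows. Field gradients are large at the edges of the cores, and for small charges the ribbons are narrower than the cutoff of the effective action. Whether the edges are smoothed by higher-derivative terms is left open.

\appendix

\section{Properties of the Periods}

We use the representations
\[
f(z)=\frac4\pi\int_0^{\pi/2}\frac{1-\sqrt{1-z\sin^2t}}{\sin^2t}\,dt,\qquad
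a(u)=\frac{\sqrt2}\pi\int_{-1}^1\frac{\sqrt{u-t}}{\sqrt{1-t^2}}\,dt .
\]
They give $f(1)=a(1)=4/\pi$, and $a(-1)=\pm4i/\pi$ on $H_\pm$. All periods solve $4(1-u^2)\Pi''=\Pi$. A solution on a half-plane is fixed by its values at $u=\pm1$, and comparing these values gives (\ref{principal}).

From (\ref{principal}) and the symmetry $u\to-u$, the boundary values on the slits satisfy
\begin{equation}\label{jumps}
\Pi_2^+=\Pi_2^--2\Pi_1\quad(u>1),\qquad \Pi_1^+=\Pi_1^--2\Pi_2\quad(u<-1).
\end{equation}
We also use the standard asymptotics \cite{SW,FB}. At infinity, $a\sim\sqrt{2u}$ and $a_D/a=(i/\pi)\log u+O(1)$. Near $u=1$, $d\Pi_2/d\Pi_1=(i/\pi)\log(1/\Pi_1)+O(1)$.

The integrals show that $\im f(z)$ has the sign of $\im z$. They also show that $a\ne0$, with $0\le\pm\arg a\le\pi/2$ on $H_\pm$.

The key inequality is the following. For two distinct points of the same closed half-plane, the differences of the periods satisfy
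\begin{equation}\label{monotone}
\im\big(\Delta\Pi_2\,\overline{\Delta\Pi_1}\big)>0 .
\end{equation}
To prove it on $H_+$, differentiate the integrals above. The argument of $\Pi_2'$ lies in $[0,\pi/2)$ and vanishes only for real $u\le1$. The argument of $a'$ lies in $[-\pi/2,0]$ and vanishes only for real $u\ge1$. The quotients $\Delta\Pi_2/\Delta u$ and $\Delta a/\Delta u$ are averages of these derivatives over a segment. They lie in the same respective sectors, and cannot both be real. So $\Delta\Pi_2/\Delta a$ has argument in $(0,\pi)$. Since $a=\Pi_1+\Pi_2$, this is (\ref{monotone}). The result on $H_-$ follows by complex conjugation.

\section{Proof of the Global Coordinates}

Write $t_i=\re(e^{-i\theta}\Pi_i)$. Then (\ref{monotone}) reads
\begin{equation}\label{monotone2}
\Delta t_1\,\Delta p_2+\Delta t_2\,\Delta p_1<0 .
\end{equation}
In particular $p=(p_1,p_2)$ is injective on each closed half-plane. Its values at $u=1$ and $u=-1$ are $(0,s)$ and $(c,0)$.

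On $H_-$ we have $p_1+p_2=-\im(e^{-i\theta}a)\ge0$, so the two regions in (\ref{recut}) are disjoint. Thus in the open lower half-plane
\begin{equation}\label{shear}
Y=\big(p_1+2\min(p_2,0),\ p_2+2\min(p_1,0)\big).
\end{equation}
There we also have $\re\Pi_1<0$ and $\im\Pi_2<0$. If $p_1=0$, then $t_1<0$, and comparison with $u=1$ in (\ref{monotone2}) gives $p_2>s$. If $p_2=0$, then $t_2<0$, and comparison with $u=-1$ gives $p_1>c$. So in this half-plane the jumps of $Z_2$ and $Z_1$ lie over $L_1$ and $L_2$ respectively, and (C3) holds.

It remains to examine the real axis.
\begin{itemize}
\item On $u>1$ we have $p_1<0$. By (\ref{jumps}) and (\ref{recut}), both $Z_i$ continue holomorphically across it.
\item Just below $-1<u<1$, both $p_i$ are positive, so $Z_i=\Pi_i$ on both sides.
\item On $u<-1$ with $\theta>0$ we have $p_2<0$, and both $Z_i$ again continue holomorphically.
\item On $u<-1$ with $\theta=0$ we have $p_2=0$ and $t_2<0$, so $p_1>c$. This half-line lies over $L_2$. Near it, (\ref{shear}) holds on both sides if $p$ is continued from below.
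\end{itemize}
Near $u=-1$ we have $p_1>0$, so $Z_2=\Pi_2$. Near $u=1$ in the lower half-plane we have $p_2>0$, by continuity if $\theta>0$ and because $p_2=-\im\Pi_2$ if $\theta=0$. So $Z_1=\Pi_1$ there. This proves (C2) and shows that $Y$ is continuous.

Near any $u\ne\pm1$, the map $Y$ is a local diffeomorphism, possibly followed by a piecewise linear shear. It is therefore a local homeomorphism there.

The map $Y$ is also proper. Put $\omega=a_D/a$, so that
\[
X_D=\re\omega\;X+\im\omega\,\re(e^{-i\theta}a).
\]
As $u\to\infty$ in either half-plane, $\re\omega$ stays bounded while $\im\omega$ and $|a|$ diverge. So $X$ and $X_D$ cannot both stay bounded. Hence $|p|\to\infty$, and $|Y|\to\infty$ as well.

Finally, if $Y(u)$ equals $(0,s)$ or $(c,0)$, then no shear acts in (\ref{shear}). The injectivity of $p$ then gives $u=1$ or $u=-1$ respectively. So $Y$ restricts to a proper local homeomorphism between two twice-punctured planes, which is a finite covering. Both spaces have Euler characteristic $-1$, so its degree is one. Thus $Y$ is a continuous proper bijection, which proves (C1).

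\section{Construction of the Two Conductors}

We use the following facts from potential theory \cite{Lan}. A compact set of positive capacity carries a unique probability measure that minimizes the Coulomb energy $\iint|{\bf x}-{\bf x}'|^{-1}d\mu\,d\mu'$. Call the minimum $E$. The potential of this measure has square-integrable gradient. If Wiener's criterion holds at every point of the set, the potential is continuous and equals $E$ on the set. It is less than $E$ elsewhere if the complement is connected.

Our sets are $C^1$ graphs over an annulus or a disc, so their complements are connected. The part within a small distance $r$ of any point projects onto a set containing a disc of radius proportional to $r$. Projection does not increase capacity, so Wiener's criterion holds.

\subsection{The potential of a ring}

Let $P=(\rho,\zeta)$ denote cylindrical coordinates. The potential at $P$ of a unit ring through $P'$ is
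\[
g(P,P')=\Phi\big(|P-P'|,\sqrt{\rho\rho'}\big),\qquad
\Phi(\delta,b)=\frac2\pi\int_0^{\pi/2}\frac{dt}{\sqrt{\delta^2+4b^2\sin^2t}} .
\]
Put $\epsilon=\delta/2b$ and $I_j=\int_0^{\pi/2}\sin^jt\,(\epsilon^2+\sin^2t)^{-3/2}dt$. Then
\[
\frac1{\epsilon^2\sqrt{1+\epsilon^2}}\le I_0\le\frac\pi{2\epsilon^2},\qquad I_2\le\frac{\pi}{2\epsilon(1+\epsilon^2)} .
\]
The first bound follows by inserting a factor $\cos t$, and the second from $\sin t\ge2t/\pi$. The third bounds the integrand by $1/\epsilon(1+\epsilon^2)$.

Since $\Phi_b/\Phi_\delta=2I_2/\epsilon I_0$ and $-\delta\,\Phi_\delta=\epsilon^2I_0/\pi b$, we obtain
\begin{equation}\label{deriv}
0<-\Phi_b\le-\pi\,\Phi_\delta,\qquad -\delta\,\Phi_\delta\le\frac1{2b}.
\end{equation}
Let $G(h)=\Phi(h,R)$. This function decreases from $\infty$ to $0$, and $(h^2+4R^2)^{-1/2}\le G(h)\le1/h$. The first inequality in (\ref{deriv}) gives
\begin{equation}\label{compare}
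G(\delta+\pi|b-R|)\le\Phi(\delta,b)\le G(\delta-\pi|b-R|),
\end{equation}
where the upper bound applies when its argument is positive.

\subsection{Ribbons}

Define $h_0$ by $G(h_0)=m$, and put $\ell=\min(h_0,R)$, $d=\ell/200$ and $w_+=\ell/600$. Choose $0<w_-<w_+$ so small that $G(8w_-)>m+\max(\sigma_1,\sigma_2)$. Our unknowns are
\[
h\in[h_0/2,\,2h_0],\qquad w_i\in[w_-,w_+],\qquad \varphi_i\in C^1[-1,1],
\]
with $\varphi_i(0)=0$ and $|\varphi_i'|\le2$. They form a closed convex subset ${\cal S}$ of a Banach space.

Let $P_1=(R,0)$ and $P_2=(R,h)$. Let $K_i$ be the ribbon swept out by the arc
\[
P_i+w_i\,(t,\varphi_i(t)),\qquad |t|\le1 .
\]
This arc lies in the disc $D_i$ of radius $d$ about $P_i$. Write $\mu_i$, $v_i$ and $E_i$ for the equilibrium measure, potential and energy of $K_i$. By uniqueness, $\mu_i$ is axially symmetric. The mutual energy is
\[
I=\int v_1\,d\mu_2=\int v_2\,d\mu_1 .
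\]

\emph{Level curves.} Take $P\in D_1$ and $P'\in D_2$. Since $d\le h/100$ and $d\le R/200$, (\ref{deriv}) gives
\[
\left|\frac{\partial_\rho g}{\partial_\zeta g}\right|\le\frac{|\rho-\rho'|+\frac\pi2|P-P'|\sqrt{\rho'/\rho}}{|\zeta-\zeta'|}
\le\frac{0.02+\frac\pi2(1.02)(1.01)}{0.98}<2 .
\]
Moreover $\partial_\zeta g$ has a fixed sign. Integrating against $\mu_2$, we find $|\partial_\rho v_2|\le2|\partial_\zeta v_2|$ and $\partial_\zeta v_2\ne0$ on $D_1$.

The level curve of $v_2$ through $P_1$ is therefore a graph of slope at most 2 over $|\rho-R|\le w_1$. It stays in $D_1$ because $\sqrt5\,w_1<d$. After rescaling by $w_1$ it defines an admissible function $\tilde\varphi_1$. Define $\tilde\varphi_2$ from $v_1$ in the same way. On the compact set of allowed pairs $(P,P')$, the kernel $g$ is smooth and $|\partial_\zeta g|$ is bounded below. So the $\tilde\varphi_i$ are bounded in $C^2$, uniformly on ${\cal S}$.

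\emph{Mutual energy.} By (\ref{compare}),
\begin{equation}\label{mutual}
G(h+6d)\le I\le G(h-6d).
\end{equation}
Hence $I>m$ when $h=h_0/2$, and $I<m$ when $h=2h_0$.

\emph{Self-energy.} Two points of the $i$th arc have $\delta\le2\sqrt5\,w_i$ and $|b-R|\le w_i$. So $E_i\ge G(8w_i)$, and $E_i>m+\sigma_i$ when $w_i=w_-$.

Now let $w_i=w=w_+$. The points with parameters $t$ and $t'$ have $\delta\ge w|t-t'|$ and $b\ge R-w$. By (\ref{deriv}) and (\ref{compare}),
\[
g\le\Phi(w|t-t'|,R-w)\le G(\ell)+\frac1{2(R-w)}\log\frac{\ell+\pi w}{w\,|t-t'|}.
\]
Here $G(\ell)\le m+1/R$. Use the uniform distribution in $t$ as a trial measure. The mean of $-\log|t-t'|$ is $\frac32-\log2$, so
\[
E_i\le m+\frac1R+\frac{\log(600+\pi)+\frac32-\log2}{2R\,(599/600)}<m+\frac5R\le m+\sigma_i .
\]

\emph{Continuity.} Let a sequence converge in ${\cal S}$, and pull the self-energy kernels back to $[-1,1]^2$. The difference quotients of $\varphi_i$ converge uniformly, so the ratio of each kernel to the limiting kernel tends uniformly to 1. Hence $E_i$ converges, and the equilibrium measures form a minimizing sequence for the limiting energy. By lower semicontinuity and uniqueness, they converge weakly to its minimizer. It follows that $I$ converges, and that each $v_i$ converges with all derivatives near the other core. So $\tilde\varphi_i$ converges in $C^1$.

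\emph{Fixed point.} Define a map of ${\cal S}$ to itself by
\[
\varphi_i\mapsto\tilde\varphi_i,\qquad w_i\mapsto[\,w_i+E_i-m-\sigma_i\,],\qquad h\mapsto[\,h+I-m\,],
\]
where $[\,\cdot\,]$ denotes the nearest point of the allowed interval. This map is continuous, and its image is precompact by the $C^2$ bound. By Schauder's theorem \cite[Cor.~11.2]{GT} it has a fixed point.

The inequalities above show that neither $h$ nor $w_i$ can be at an endpoint of its interval at a fixed point. Therefore $E_i=m+\sigma_i$ and $I=m$. Since $\varphi_1=\tilde\varphi_1$, the potential $v_2$ is constant on $K_1$, and the constant is $\int v_2\,d\mu_1=I=m$. Likewise $v_1=m$ on $K_2$. This proves Theorem 2(a).

By (\ref{mutual}), $|h-h_0|\le6d$. Also $1/m-2R\le h_0\le1/m$. Together with (\ref{m}), these give (\ref{distance}).

\subsection{Discs}

For Theorem 2(b), put $h_0=1/m$ and $d=h_0/20$. Take $P_1$ at the origin and $P_2$ at height $h\in[h_0/2,2h_0]$ above it. Let
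\[
K_i=\{P_i+w_i({\bf t},\varphi_i({\bf t})):\ {\bf t}\in\R^2,\ |{\bf t}|\le1\},
\]
where $\varphi_i$ is $C^1$, $\varphi_i(0)=0$, $|\nabla\varphi_i|\le1$ and $w_-\le w_i\le\pi/2\sigma_i$. Since $m\le\sigma_i/50$, we have $\sqrt2\,w_i\le d$. So $K_i$ lies in the ball of radius $d$ about $P_i$.

The three estimates needed are now elementary.
\begin{itemize}
\item Points of the two balls are separated horizontally by at most $h_0/10$, and vertically by at least $2h_0/5$. The level surfaces through the $P_i$ are therefore graphs of slope at most $1/4$, with uniform $C^2$ bounds.
\item We have $(h+2d)^{-1}\le I\le(h-2d)^{-1}$. So $I>m$ at $h=h_0/2$, and $I<m$ at $h=2h_0$.
\item A flat disc of radius $w$ has energy $\pi/2w$. Passing to a graph of slope at most $\lambda$ multiplies distances by a factor between 1 and $\sqrt{1+\lambda^2}$. Thus
\begin{equation}\label{disc}
\frac{\pi}{2w_i\sqrt{1+\lambda^2}}\le E_i\le\frac\pi{2w_i}.
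\end{equation}
So $E_i<m+\sigma_i$ at $w_i=\pi/2\sigma_i$, and $E_i>m+\sigma_i$ at a sufficiently small $w_-$.
\end{itemize}
The continuity and fixed-point arguments apply unchanged, which proves Theorem 2(b).

At the fixed point $I=m$, so $|h-1/m|\le\sqrt2\,(w_1+w_2)$, which is (\ref{distance}). As $m\to0$ the slopes are $O(m)$, and (\ref{disc}) gives $w_i\to\pi/2\sigma_i$.

\begin{thebibliography}{99}

\bibitem{SW} N.~Seiberg and E.~Witten, \emph{Electric-magnetic duality, monopole condensation, and confinement in N=2 supersymmetric Yang-Mills theory}, Nucl.\ Phys.\ {\bf B426} (1994) 19, hep-th/9407087.

\bibitem{FB} F.~Ferrari and A.~Bilal, \emph{The strong-coupling spectrum of the Seiberg-Witten theory}, hep-th/9602082.

\bibitem{PS} I.~A.~Popescu and A.~D.~Shapere, \emph{BPS equations, BPS states, and central charge of N=2 supersymmetric gauge theories}, hep-th/0102169.

\bibitem{CRV} G.~Chalmers, M.~Ro\v{c}ek and R.~von Unge, \emph{Monopoles in quantum corrected N=2 super Yang-Mills theory}, hep-th/9612195.

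\bibitem{D1} F.~Denef, \emph{Supergravity flows and D-brane stability}, JHEP {\bf 0008} (2000) 050, hep-th/0005049.

\bibitem{BF1} O.~Bergman and A.~Fayyazuddin, \emph{String junctions and BPS states in Seiberg-Witten theory}, hep-th/9802033.

\bibitem{MNS} A.~Mikhailov, N.~Nekrasov and S.~Sethi, \emph{Geometric realizations of BPS states in N=2 theories}, hep-th/9803142.

\bibitem{BF2} O.~Bergman and A.~Fayyazuddin, \emph{String junction transitions in the moduli space of N=2 SYM}, hep-th/9806011.

\bibitem{D2} F.~Denef, \emph{On the correspondence between D-branes and stationary supergravity solutions of type II Calabi-Yau compactifications}, hep-th/0010222.

\bibitem{ABBB} M.~Alim, F.~Beck, A.~Biggs and D.~Bryan, \emph{Special geometry, quasi-modularity and attractor flow for BPS structures}, arXiv:2308.16854.

\bibitem{Wang} Q.~Wang, \emph{Geometry of BPS attractor, Hessian, and spectral flows}, arXiv:2606.29190.

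\bibitem{DGR} F.~Denef, B.~Greene and M.~Raugas, \emph{Split attractor flows and the spectrum of BPS D-branes on the quintic}, hep-th/0101135.

\bibitem{AN} P.~C.~Argyres and K.~Narayan, \emph{String webs from field theory}, hep-th/0101114.

\bibitem{RSVV} A.~Ritz, M.~Shifman, A.~Vainshtein and M.~Voloshin, \emph{Marginal stability and the metamorphosis of BPS states}, hep-th/0006028.

\bibitem{LY} S.~Lee and P.~Yi, \emph{Framed BPS states, moduli dynamics, and wall-crossing}, arXiv:1102.1729.

\bibitem{VdB} D.~Van den Bleeken, \emph{BPS dyons and Hesse flow}, arXiv:1111.6979.

\bibitem{AM} D.~Astefanesei and R.~C.~Myers, \emph{A new wrinkle on the enhan\c{c}on}, hep-th/0112133.

\bibitem{Bol} S.~Bolognesi, \emph{Multi-monopoles and magnetic bags}, hep-th/0512133.

\bibitem{Bri} T.~Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions}, arXiv:1603.00416.

\bibitem{BDLP} P.~Bousseau, P.~Descombes, B.~Le Floch and B.~Pioline, \emph{BPS dendroscopy on local $\mathbb{P}^2$}, arXiv:2210.10712.

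\bibitem{Lan} N.~S.~Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd edition, Springer, 1983.

\end{thebibliography}

\end{document}
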